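\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\const}{{\rm const}}
\newcommand{\K}{{\cal K}}

\begin{document}

\begin{center}{\bf\Large Complete Dissolution of a Black Hole in Phantom Matter}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf\large Abstract}\\
A spherically symmetric black hole in self-gravitating phantom matter with $p=-(1+\delta)\varepsilon$ is studied without any approximation. It is proved that, for every $\delta>0$, the Einstein equations have solutions in which the black hole dissolves completely in a finite time. The solutions are self-similar and tend to the flat Friedmann universe at large distances, with no deficit of solid angle. The radii of the apparent horizon and of the event horizon fall linearly to zero at the Big Rip, and the central singularity stays hidden throughout. Every subluminal velocity of matter on the apparent horizon is realized, and so is every sufficiently small ratio of the horizon radius to the Hubble radius. An explicit upper bound on this ratio is derived. This answers the question of Carr, Harada and Maeda on the existence of self-similar black holes in a phantom fluid.

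\section{INTRODUCTION}
\label{s1}

By phantom matter we mean a perfect fluid with energy density $\varepsilon>0$ and pressure $p=-(1+\delta)\varepsilon$, where $\delta>0$ is constant. A flat Friedmann universe filled with it ends in a Big Rip. If this happens at $t=0$, the Hubble parameter and the density at $t<0$ are\footnote{The speed of light and the gravitational constant are set to unity.}
\begin{equation}
H=\frac{k}{|t|},\qquad \varepsilon_F=\frac{1}{6\pi\delta^2t^2},\qquad k\equiv\frac{2}{3\delta}.
\label{frw}
\end{equation}
The fate of a black hole in such matter has been approached in four ways.

First, Babichev, Dokuchaev and Eroshenko~\cite{BDE} treated the fluid as test matter and concluded that the mass of the black hole tends to zero at the Big Rip. In their solution, however, the horizon radius becomes comparable to $1/H$, and then the gravitation of the fluid cannot be neglected.

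Second, Shatskiy~\cite{Sh} included this gravitation. He derived a criterion for the decrease of the apparent horizon and an approximate solution for small $\delta$, in which the decrease is small. Complete dissolution remained a conjecture. The local laws of trapping horizons~\cite{Hay} also give the direction in which the area changes, but not its final value.

Third, other matter models have been examined. Simulations with a phantom scalar field show a partial loss of area~\cite{GG}, and a recent one leaves the endpoint unresolved~\cite{Jia}. Exact solutions with a radial heat flux or a scalar field led Gao et al.~\cite{Gao} to the opposite picture: the horizon grows, meets the cosmological horizon and leaves a naked singularity.

Fourth, one can look for self-similar solutions. Maeda, Harada and Carr~\cite{MHC} found self-similar black holes numerically for non-phantom dark energy, $p=-2\varepsilon/3$. In the review~\cite{CHM} they noted that a phantom analog would shrink in proportion to the time left to the Big Rip, and they left its existence open. We know of no later solution of this problem.

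Here we solve it for every $\delta>0$. We prove that there is a family of exact solutions
\begin{equation}
ds^2=N^2dt^2-\frac{1}{\Gamma^2}\left(dr-\frac{Yr}{|t|}\,dt\right)^2-r^2d\Omega^2,\qquad
\varepsilon=\varepsilon_F\,N^{-\delta/(1+\delta)},
\label{main}
\end{equation}
defined for all $t<0$ and $r>0$. The coefficients $N>0$, $\Gamma>0$ and $Y$ are analytic functions of $\rho=r/|t|$, and the following assertions hold.

\begin{enumerate}
\item As $\rho\to\infty$, the differences $N-1$, $\Gamma-1$ and $Y-k$ are $O(\rho^{-\lambda})$, where $\lambda=3(2+\delta)/(2+3\delta)$. The limiting values give the Friedmann universe (\ref{frw}).
\item There is exactly one black-hole apparent horizon. Its radius is $r_h=\chi/H$ with constant $\chi$, so it vanishes at $t=0$.
\item Inside it lies an event horizon, whose radius is also proportional to $|t|$. Every causal curve inside the event horizon runs into a curvature singularity at $r=0$.
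\item Each value $v_0\in(-1,1)$ of the velocity of matter relative to the apparent horizon occurs in some solution. Each $\chi$ in an interval $0<\chi<\chi_*(\delta)$ also occurs in some solution.
\item The family contains every self-similar solution of the form (\ref{metric}) below that tends to the flat Friedmann universe and has a black-hole apparent horizon. All of them satisfy $\chi<[3(2+\delta)/2]^{-1/(2+\delta)}$.
\end{enumerate}

The proof is by shooting from the horizon. This is a classical method, and it was used for self-similar fluids with positive pressure in~\cite{GHJ}. In the present problem it works because of a region of phase space that trajectories can leave but cannot enter.

\section{EQUATIONS OF MOTION}
\label{s2}

Let $u$ be the 4-velocity of matter and $n$ the unit radial vector orthogonal to it. For the areal radius $r$ and the mass $M$ put
\begin{equation}
U=u(r),\qquad \Gamma=n(r),\qquad z\equiv 2M/r=1+U^2-\Gamma^2 .
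\label{mass}
\end{equation}
The acceleration $a$ and the radial expansion rate $K$ are defined by $[u,n]=au-Kn$. The Einstein equations in the plane of $u$ and $n$ are~\cite{MS}
\begin{equation}
n(U)=K\Gamma,\quad n(\Gamma)=KU+\frac{M}{r^2}-4\pi\varepsilon r,\quad
u(U)=a\Gamma-\frac{M}{r^2}-4\pi pr,
\label{ein}
\end{equation}
and the conservation laws are
\begin{equation}
u(\varepsilon)=-(\varepsilon+p)(K+2U/r),\qquad n(p)=-(\varepsilon+p)a .
\label{cons}
\end{equation}
The angular Einstein equation follows from these by the Bianchi identities, provided that $U$ and $\Gamma$ do not vanish together.

Set $\tau=-\ln|t|$. We seek a self-similar solution
\begin{equation}
\begin{gathered}
ds^2=t^2\left\{N^2\left[d\tau^2-(dx-v\,d\tau)^2\right]-\rho^2d\Omega^2\right\},\\
u=\frac{\partial_\tau+v\partial_x}{N|t|},\qquad n=\frac{\partial_x}{N|t|},\qquad
4\pi\delta\,\varepsilon=\frac{q}{N^2t^2},
\end{gathered}
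\label{metric}
\end{equation}
where $v$ and the positive functions $N,\rho,q$ depend only on $x$. Matter moves along $dx/d\tau=v$, and radial light rays along $dx/d\tau=v\pm1$. Thus $v$ is the velocity of matter relative to the surfaces $x=\const$. The black holes of~\cite{MHC} were found by analytic continuation across $v=0$; the coordinate $x$ is regular there.

With a prime for $d/dx$, introduce
\begin{equation}
\begin{gathered}
\sigma=1+\delta,\quad \kappa=\frac{2+\delta}{1+\delta},\quad X=\frac{\rho'}{\rho},\quad Y=vX-1,\quad S=\frac{N^2}{\rho^2},\\
A=N|t|a=\frac{N'}{N},\qquad P=N|t|K=v'+vA-1,\qquad m=\frac{N^2t^2M}{r^3}.
\end{gathered}
\label{defs}
\end{equation}
Then
\begin{equation}
U=Y/\sqrt S,\qquad \Gamma=X/\sqrt S,\qquad 2m=S+Y^2-X^2 .
\label{UG}
\end{equation}
Since $vX-Y=1$, the quantities $U$ and $\Gamma$ never vanish together. Equations (\ref{ein}) and (\ref{cons}) become
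\begin{equation}
\begin{gathered}
Y'+(X-A)Y=PX,\qquad X'+(X-A)X=PY+m-q/\delta,\\
(vP-A)X=\sigma q/\delta-m,\\
2+v(q'/q-2A)=\delta(P+2Y),\qquad q'/q=\kappa A .
\end{gathered}
\label{red}
\end{equation}
Substitution of $Y=vX-1$ into the first equation gives $A=vF$, where $F\equiv2AX-X^2-X'$. The second and third then give
\begin{equation}
P=F+q,\qquad 2m=q(3k-2Y),
\label{Pm}
\end{equation}
and the last two determine $F$:
\begin{equation}
F=\frac{\sigma D}{\sigma+v^2},\qquad D\equiv3k-2Y-q .
\label{F}
\end{equation}
We arrive at the closed system
\begin{equation}
v'=1+q+(1-v^2)F,\qquad X'=-X^2+(1+2Y)F,\qquad q'=\kappa vFq .
\label{sys}
\end{equation}
Its right-hand sides are analytic for all $(v,X,q)$, so there is no sonic point. At $v=\pm1$ we have $v'=1+q>0$. Hence these two values can be crossed only upward.

\section{INTEGRALS OF MOTION}
\label{s3}

From (\ref{F}) and (\ref{sys}) we find
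\begin{equation}
Y'=F(vY+X)+X(q-Y),
\label{Y}
\end{equation}
\begin{equation}
\begin{aligned}
(X^2-Y^2)'&=2(vF-X)(X^2-Y^2)-2qXY,\\
[q(3k-2Y)]'&=2(vF-X)\,q(3k-2Y)+2qXY .
\end{aligned}
\label{ids}
\end{equation}
Given a solution of (\ref{sys}), define
\begin{equation}
S=X^2-Y^2+q(3k-2Y),\qquad N=(q/k)^{1/\kappa},\qquad \rho=N/\sqrt S .
\label{int}
\end{equation}
The sum of (\ref{ids}) is $S'=2(vF-X)S$. Therefore $q$ and $S$ are positive everywhere if they are positive at one point, which we always assume. Moreover, $N'/N=vF$ and $\rho'/\rho=X$, and all of (\ref{defs})--(\ref{Pm}) hold. Thus every such trajectory gives an exact solution of the Einstein equations. The normalization of $N$ in (\ref{int}) only fixes the origin of $\tau$. Where $X>0$, the metric (\ref{metric}) in the coordinates $(t,r)$ takes the form (\ref{main}).

We shall also use the consequences
\begin{equation}
U'=(F+q)\Gamma,\qquad \Gamma'=FU,\qquad z=\frac{q(3k-2Y)}{S},\qquad z'=2qU\Gamma,
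\label{mono}
\end{equation}
\begin{equation}
S(1-\Gamma^2)=q(3k-2Y)-Y^2=3(k-Y)(3k-Y)-D(3k-2Y),
\label{alg}
\end{equation}
\begin{equation}
D'=-6X(k-Y)\quad\mbox{where}\quad D=0 .
\label{D}
\end{equation}
Two known solutions are trajectories of (\ref{sys}): the Friedmann solution $Y=q=k$ and the Kantowski--Sachs solution $X=D=0$. By uniqueness, no other trajectory meets them.

\section{INITIAL CONDITIONS ON THE APPARENT HORIZON}
\label{s4}

An apparent horizon is a surface on which $r=2M$, that is, $|U/\Gamma|=1$; this is the criterion used in~\cite{Sh}. It belongs to a black hole if it is future and outer~\cite{Hay}:
$$
U+\Gamma=0,\qquad U<0,\qquad (u-n)(U+\Gamma)<0 .
$$
The sum $U+\Gamma$ has the sign of
\begin{equation}
\Theta\equiv X+Y=(1+v)X-1,\qquad \Theta'=[(1+v)F-X]\Theta+qX .
\label{Theta}
\end{equation}
Place the horizon at $x=0$. The first two conditions give the initial data
\begin{equation}
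v=v_0>-1,\qquad X=-Y=X_0\equiv\frac1{1+v_0},\qquad q=q_0>0 .
\label{data}
\end{equation}
Here $S=q_0(3k+2X_0)$ is positive. By (\ref{mono}), $(u-n)(U+\Gamma)$ has the sign of $v_0-1$. Thus black-hole horizons correspond exactly to $|v_0|<1$, and they are timelike. Their size $\chi=Hr_h=k\rho(0)$ follows from (\ref{int}):
\begin{equation}
\chi^2=\frac{(q_0/k)^{\delta/(2+\delta)}}{3(1+\delta X_0)} .
\label{chi}
\end{equation}

For $x>0$ we have $v>-1$. At any zero of $\Theta$ with $x\ge0$, therefore, $X>0$ and $\Theta'>0$. It follows that
\begin{equation}
\Theta>0,\qquad X>\frac1{1+v}>0\qquad\mbox{for } x>0 .
\label{out}
\end{equation}

\section{BEHAVIOR AT LARGE DISTANCES}
\label{s5}

Near the Friedmann solution we use the unknowns $Y,X,\Gamma$ and the variable $y=\ln\rho$. From (\ref{F}) and (\ref{alg}),
$$
q=\frac{Y^2+X^2(\Gamma^{-2}-1)}{3k-2Y},\qquad f\equiv\frac F{X^2}=\frac{\sigma D}{\sigma X^2+(1+Y)^2},
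$$
and the system reads
\begin{equation}
\begin{gathered}
\frac{dY}{dy}=f(Y+Y^2+X^2)+q-Y,\\
\frac{dX}{dy}=-X+fX(1+2Y),\qquad \frac{d\Gamma}{dy}=fY\Gamma .
\end{gathered}
\label{inf}
\end{equation}
It is analytic near the line of rest points $Y=k$, $X=0$, $\Gamma=\Gamma_\infty>0$. A limit $\Gamma_\infty\ne1$ means a deficit or an excess of solid angle, so we need $\Gamma_\infty=1$.

Put $\omega=k-Y$ and $W=\omega^2+X^2$. Then $q=k-4\omega+O(W)$ and $D=6\omega+O(W)$. Using $\sigma k=k+2/3$, we obtain
\begin{equation}
\frac{d\omega}{dy}=-\lambda\omega+O(W),\qquad \frac{dX}{dy}=-X+O(W),\qquad \frac{d\Gamma}{dy}=O(\sqrt W),
\label{lin}
\end{equation}
where $\lambda=(3k+1)/(k+1)>1$ is the exponent in assertion 1. The estimates are uniform for $\Gamma$ in compact subsets of $(0,\infty)$. For small $W$ they give $dW/dy\le-W$. Thus the line is stable: once $W$ is small, it decays exponentially, and the whole subsequent change of $\Gamma$ is $O(\sqrt W)$.

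Now let $\Gamma_\infty=1$, and put $\xi=(\omega,1-\Gamma)$. Both $d\xi/dy$ and $D$ vanish at $\xi=0$ for every $X$. Along the trajectory we can therefore write $d\xi/dy=[B_0+B(y)]\xi$. Here $B(y)$ decays exponentially, and the constant matrix $B_0$ has first row $(-\lambda,0)$ and eigenvalues $-\lambda$ and $0$.

We apply Levinson's theorem (\cite{CL}, Chapter 3, Theorem 8.1). It states that, if $B$ is integrable and $B_0$ has distinct real eigenvalues $\mu_j$ with eigenvectors $e_j$, there is a basis of solutions $e^{\mu_jy}[e_j+o(1)]$. Since $\xi\to0$, only $\mu=-\lambda$ contributes. Unless the solution is exactly the Friedmann one,
\begin{equation}
\omega=b\rho^{-\lambda}[1+o(1)],\quad b\ne0,\qquad D=6\omega[1+o(1)],\qquad 1-\Gamma=O(\rho^{-\lambda}).
\label{decay}
\end{equation}
Then $q-k=2\omega-D$ and $N-1$ are also $O(\rho^{-\lambda})$.

\section{EXTERIOR SOLUTION}
\label{s6}

In this section we allow $-1<v_0\le1$. The letter $C$ denotes positive constants that depend on $\delta$ and $v_0$ but not on $q_0$.

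\subsection{A Region That Cannot Be Entered}
\label{s61}

Let $\K$ be the open region in which
\begin{equation}
X>0,\qquad D>0,\qquad\mbox{and either } Y<0 \mbox{ or } \Gamma<1 .
\label{K}
\end{equation}
By (\ref{alg}), $\Gamma<1$ holds automatically at $Y=0$. In the closure of $\K$ we have $3k-2Y=D+q>0$. Hence (\ref{alg}) gives $Y\le k$ there, with equality only on the Friedmann solution. Apart from the two known trajectories, the boundary of $\K$ thus consists of three disjoint faces:
$$
\begin{array}{lll}
\mbox{(a)}&\Gamma=1,\ Y>0,\ D>0,&\mbox{where }\ \Gamma'=FU>0;\\
\mbox{(b)}&D=0,\ X>0,\ Y<k,&\mbox{where }\ D'=-6X(k-Y)<0;\\
\mbox{(c)}&X=0,\ D>0,&\mbox{where }\ X'=-F<0 .
\end{array}
$$
Each face is crossed transversally and outward. Consequently, a trajectory that is in $\K$ at some $x$ is in $\K$ at all smaller $x$.

The data (\ref{data}) lie in $\K$ if and only if $q_0<3k+2X_0$. By (\ref{out}), the trajectory can leave only through (a) or (b).

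Let us bound the trajectory for $x\ge0$ while it is in $\K$. There $0<F\le D$, and $v'\ge1$ for $|v|\le1$. Negative $v$ can occur only on an initial interval. On that interval $Y<-1$, so $X'<0$ and $Y\ge-X\ge-X_0$. For $v\ge0$ we have $Y\ge-1$. Thus $Y$ is bounded, and so are the positive quantities $D$ and $q$, whose sum is $3k-2Y$. Then $X'\le-X^2+C$ and $v'\le C$. Altogether,
\begin{equation}
|Y|,\ q,\ D,\ X,\ S\le C,\qquad v_0\le v\le C(1+x).
\label{bounds}
\end{equation}
So the trajectory either leaves through (a) or (b), or stays in $\K$ for all $x>0$.

\subsection{Trajectories That Stay in the Region}
\label{s62}

We prove that a trajectory staying in $\K$ tends to a rest point of (\ref{inf}) with $0<\Gamma_\infty\le1$.

Beyond some finite $x$ we have $v\ge1$. There $q$ is increasing and bounded, so it has a limit $q_\infty>0$, and $\int^\infty vF\,dx<\infty$ by (\ref{sys}). The inequality $v'\ge1-(vF)v$ then shows that $v\to\infty$. Hence $X=(1+Y)/v\to0$.

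Pass to the parameter $\tau$ along a world line of matter, $d\tau=dx/v$. By (\ref{bounds}), its range is infinite. For $v\ge1$ we have $D/2\le v^2F\le\sigma D$, so $\int^\infty D\,d\tau<\infty$. The derivatives
$$
\frac{dq}{d\tau}=\kappa q\,v^2F,\qquad \frac{dY}{d\tau}=v^2F\left(Y+\frac Xv\right)+(1+Y)(q-Y)
$$
are bounded, and therefore so is $dD/d\tau$. A positive integrable function with bounded derivative tends to zero; thus $D\to0$.

It follows that $Y\to Y_\infty=(3k-q_\infty)/2$, and $Y_\infty\ge0$ because $Y>-X$. The derivative $dY/d\tau$ tends to $(1+Y_\infty)(q_\infty-Y_\infty)$, which must vanish. Hence $q_\infty=Y_\infty=k$.

For large $x$, then, $U>0$, so $\Gamma$ increases while remaining below 1. It has a limit $\Gamma_\infty\in(0,1]$. Finally, (\ref{out}) and (\ref{bounds}) give $\int^\infty X\,dx=\infty$, that is, $\rho\to\infty$.

\subsection{Small Density on the Horizon}
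\label{s63}

We prove that, for fixed $v_0$ and sufficiently small $q_0$, the trajectory leaves through (a). Note that $\Gamma_0\equiv\Gamma(0)=X_0/\sqrt{q_0(3k+2X_0)}$ tends to infinity as $q_0\to0$.

Consider first the part of the trajectory in $\K$ on which $Y<0$. There $z$ and $\Gamma$ both decrease. Since $X\ge|Y|$, we have $\sigma X^2+(1+Y)^2\ge Y^2+(1+Y)^2\ge1/2$. Then (\ref{mono}) and (\ref{bounds}) give
$$
\frac{d\ln z}{d\ln\Gamma}=\frac{2X^2}{(3k-2Y)F}=\frac{2[\sigma X^2+(1+Y)^2]}{\sigma D(3k-2Y)}\ge\beta>0,
$$
with $\beta$ independent of $q_0$. As $z=1$ on the horizon,
\begin{equation}
z\le(\Gamma/\Gamma_0)^\beta .
\label{zsmall}
\end{equation}
Suppose that face (b) is reached with $Y\le0$. At that point $q=3k-2Y\ge3k$ and $9k^2\le S\le C$, so $\Gamma\le C$ and $z\ge1/C$. This contradicts (\ref{zsmall}) for small $q_0$. By Section~\ref{s62}, $Y$ cannot remain negative forever. Hence the trajectory reaches $Y=0$ inside $\K$. There $\Gamma<1$, so the value $z_1$ of $z$ at this point satisfies $0<z_1\le\Gamma_0^{-\beta}$. It tends to zero with $q_0$.

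On the rest of the trajectory in $\K$, the function $U$ is positive and increasing, and $\Gamma<1$. Hence $U^2<z$ by (\ref{mass}). Take $z_1$ small. As long as $z\le2z_1$, we have
$$
\Gamma^2\ge1-2z_1\ge\tfrac12,\qquad Y=\frac{UX}\Gamma\le C\sqrt{z_1},\qquad
q=\frac{zX^2}{\Gamma^2(3k-2Y)}\le Cz_1X^2 .
$$
Consequently $D\ge k$ and $F=fX^2\ge X^2/C$. From (\ref{mono}),
$$
\frac{dz}{d(U^2)}=\frac q{F+q}\le Cz_1,\qquad\mbox{so that}\qquad z\le z_1+2Cz_1^2<2z_1 .
$$
By continuity, $z$ never reaches $2z_1$ in $\K$, and $D\ge k$ holds throughout. The trajectory can therefore neither reach (b) nor stay in $\K$, since staying would require $D\to0$. It leaves through (a).

\subsection{Choice of the Initial Conditions}
\label{s64}

Define two disjoint subsets of the half-strip $-1<v_0\le1$, $q_0>0$. The set $\Sigma_+$ consists of the data in $\K$ whose trajectories leave through (a). The set $\Sigma_-$ consists of the data with $q_0\ge3k+2X_0$, those whose trajectories leave through (b), and those whose trajectories stay in $\K$ with $\Gamma_\infty<1$.

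Both sets are open in the half-strip. Exit through a given face survives a small change of the data, because it is transversal. This also covers $q_0=3k+2X_0$, where the initial point lies on (b). If a trajectory stays in $\K$ with $\Gamma_\infty<1$, nearby trajectories follow it inside $\K$ until $W$ is as small as we please. By the stability shown in Section~\ref{s5}, their $\Gamma$ then remains below a constant less than 1. They either leave through (b) or stay with $\Gamma_\infty<1$.

A path from $\Sigma_+$ to $\Sigma_-$ is connected, so it contains a point outside both sets. The trajectory of such a point stays in $\K$ and has $\Gamma_\infty=1$. Our family consists of all these points with $v_0<1$, and (\ref{decay}) gives assertion 1 for it.

We use two paths. The first is $v_0=\const$. It lies in $\Sigma_+$ for small $q_0$ by Section~\ref{s63}, and in $\Sigma_-$ for large $q_0$. Hence a solution exists for every $v_0\in(-1,1)$.

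The second is $\chi=\const$, which by (\ref{chi}) is the curve
$$
q_0=k\left[3\chi^2(1+\delta X_0)\right]^{(2+\delta)/\delta},\qquad \tfrac12\le X_0<\infty .
$$
By Section~\ref{s63} with $v_0=1$, its endpoint $X_0=1/2$ lies in $\Sigma_+$ for all $\chi$ below some $\chi_*(\delta)>0$. For large $X_0$ the curve lies in $\Sigma_-$, because $q_0$ grows faster than linearly. Hence there is a solution with this $\chi$ and with $X_0>1/2$, that is, $|v_0|<1$. Assertion 4 is proved.

\section{INTERIOR SOLUTION AND THE EVENT HORIZON}
\label{s7}

Continue a solution of the family to its maximal interval $x_*<x<\infty$. By Section~\ref{s61} it lies in $\K$ everywhere, so $X>0$. By (\ref{Theta}), the only zero of $\Theta$ is then $x=0$, which proves assertion 2. For $x<0$ we have $\Theta<0$ and $Y<-X<0$. These spheres are trapped, and $z>1$ on them.

We first show that
\begin{equation}
\int_{x_*}^0X\,dx=\infty\qquad\mbox{if } x_* \mbox{ is finite.}
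\label{blow}
\end{equation}
Since $0<D<3k+2+2|v|X$, we have $(1+|v|)F\le C(1+X)$. Then (\ref{sys}) gives
$$
|X'|\le C(1+X)^2,\quad |q'|\le C(1+X)q,\quad |v'|\le1+q+C(1+X)(1+|v|).
$$
If the integral were finite, Gronwall's inequality would bound $X$, $q$ and $v$ in turn. The solution would then continue past $x_*$, which is impossible.

Next we show that $v$ reaches $-1$. Suppose that $v>-1$ for all $x<0$. Then $v\le v_0$ and $v'\ge1$ there, so $x_*$ is finite. Also $0<(1+v)X<1$, which gives $|\Theta|<1$ and $(1+v)F\le C$. By (\ref{Theta}), $(\ln|\Theta|)'\le C-X$. Together with (\ref{blow}) this forces $|\Theta|\to\infty$ as $x\to x_*$, a contradiction. Thus $v=-1$ at some $x_e<0$, and this point is unique.

For $x<x_e$ we have $v<-1$ and $Y<-1$, so $(1/X)'\ge1$. Since $1/X$ is positive, $x_*$ is finite, and (\ref{blow}) gives $\rho\to0$ as $x\to x_*$. Hence $\rho$ increases from $0$ to $\infty$ along the trajectory, and the solution covers all $r>0$.

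The null surface $x=x_e$ is the event horizon. Indeed, every future-directed causal curve has $dx/d\tau\le v+1$, so no such curve leaves the region $x\le x_e$. On the other hand, an outgoing radial ray from any point with $x>x_e$ has $dx/d\tau=v+1>0$ and runs to $x=\infty$ as $\tau\to\infty$. Along it $d\ln r/d\tau=\Theta\to k$, so it escapes to $r=\infty$. The radius of the event horizon is
\begin{equation}
r_e=\rho(x_e)\,|t|<r_h .
\label{re}
\end{equation}

Along a future-inextendible causal curve in $x\le x_e$, either $\tau\to\infty$ or $x\to x_*$. In both cases $r\to0$. Here $z\ge z(x_e)>1$ by (\ref{mono}), and on a timelike curve $-dr/ds\ge\sqrt{z-1}$, so the proper time is finite. By (\ref{Pm}), $M/r^3=4\pi\varepsilon(1-\delta Y)>4\pi\varepsilon$. The square of the Weyl tensor therefore obeys
\begin{equation}
C_{iklm}C^{iklm}=48\left(\frac M{r^3}-\frac{4\pi\varepsilon}3\right)^2>\frac{16}{3r^4}
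\label{weyl}
\end{equation}
and diverges. Assertion 3 is proved.

It was expected in~\cite{CHM} that a phantom solution would have no future null infinity, and hence no event horizon. We have defined the event horizon by escape to $r=\infty$, which makes sense for every $\delta$. For $\delta\le2/3$ the escaping radial rays are also complete. To see this, note that $\partial_\tau$ is a conformal Killing vector, so the element of affine parameter on an outgoing ray is proportional to $e^{-2\tau}N^2(1+v)\,d\tau$. On the ray, $d\ln(1+v)/d\tau=v'=1+k+O(\rho^{-\lambda})$, and $\rho$ grows exponentially. The affine length thus behaves as $\int^\infty e^{(k-1)\tau}d\tau$, which diverges exactly for $\delta\le2/3$. This is the same threshold as in the Friedmann universe itself~\cite{HCI}.

\section{DYNAMICS OF THE HORIZON}
\label{s8}

\subsection{Bound on the Size}

Take any solution (\ref{metric}), other than the Friedmann one, for which $(Y,X,\Gamma)\to(k,0,1)$ as $\rho\to\infty$. It obeys (\ref{decay}).

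Let $b<0$. For large $x$ we have $Y>k$ and $D<0$. Also $\Gamma>1$, since $\Gamma$ decreases to 1. The region defined by these three inequalities cannot be entered either. On its boundary, $Y=k$ forces $D=0$ by (\ref{alg}), which is the Friedmann solution. At the other boundary points, either $D=0$ and $D'>0$, or $\Gamma=1$ and $\Gamma'<0$. Hence $U>0$ everywhere, and there is no black-hole horizon.

Let $b>0$. For large $x$ we have $D>0$, and $\Gamma$ increases to 1. The trajectory is in $\K$ there, and hence everywhere. If it has a black-hole horizon, it belongs to our family. In particular $q_0<3k+2X_0=3k(1+\delta X_0)$, and (\ref{chi}) gives
\begin{equation}
Hr_h<\left[3\left(1+\frac{\delta}{1+v_0}\right)\right]^{-1/(2+\delta)}
<\left[\frac{3(2+\delta)}2\right]^{-1/(2+\delta)} .
\label{bound}
\end{equation}
Assertion 5 is proved. As $\delta\to0$, the last expression tends to $1/\sqrt3$, the limiting (Nariai) size of a Schwarzschild--de Sitter black hole.

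\subsection{Rate and Time of Dissolution}

The mass $M_h=r_h/2$ and the time $T$ that remains until it vanishes are exactly
\begin{equation}
M_h=\frac{3\delta\chi}4\,|t|,\qquad T=\frac{4M_h}{3\delta\chi} .
\label{law}
\end{equation}
Here $T$ is measured by distant comoving clocks. The proper time along the horizon is also finite and equals $N(0)\sqrt{1-v_0^2}\;T$. Matter with $v<0$ falls through the event horizon, while matter with $v>0$ is carried off to the Big Rip.

By (\ref{mono}), $U$ increases with $x$ and changes sign once, and $z$ has a single minimum. Since $z\to\infty$ at large distances, there is exactly one more surface with $z=1$, the cosmological apparent horizon. Its radius is a fixed multiple of $r_h$, greater than $r_h$. The merger of horizons found for other matter in~\cite{Gao} therefore does not occur in these solutions.

For test matter, $dM/dt=4\pi{\cal A}M^2(\varepsilon+p)$~\cite{BDE}. With the present equation of state no critical point fixes ${\cal A}$. The value ${\cal A}=4$ adopted in~\cite{BDE} gives all black holes the same final rate of mass loss. The exact law (\ref{law}) has the same form, with $\varepsilon=\varepsilon_F$ and ${\cal A}=2/\chi$. By assertion 4, every ${\cal A}>2/\chi_*$ occurs. Thus the linear decrease of the mass survives when the gravitation of the fluid is included, but the Einstein equations do not single out a universal rate.

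\section{CONCLUSIONS}
\label{s9}

A black hole can dissolve completely in self-gravitating phantom matter, for every $\delta>0$. This strengthens the decrease of the horizon obtained in~\cite{Sh}: no approximation is made, the event horizon is determined along with the apparent horizon, and both are followed to zero radius. It also settles the existence question of~\cite{CHM}. At a given epoch, a black hole of any sufficiently small mass can be embedded in the expanding phantom universe so that it disappears exactly at the Big Rip, with its singularity hidden until then.

The result concerns existence within classical general relativity. It does not describe the formation of the black hole, and it does not assert that arbitrary initial data approach these solutions; a fluid with $dp/d\varepsilon<0$ is unstable at short wavelengths. The uniqueness of the solution for a given $v_0$ and the exact supremum of $\chi$ remain open.

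\end{document}
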